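\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Sharp bounds for exact distance coloring in trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\sloppy

\begin{abstract}
Let $\chi(T_q,d)$ be the least number of colors in a coloring of the infinite $q$-regular tree in which vertices at distance exactly $d$ get different colors. For fixed $q\ge 3$ and large even $d$, Bousquet, Esperet, Harutyunyan and de Joannis de Verclos determined this number within a factor of $8$. We close the gap by proving that $\chi(T_q,d)=(1+o(1))\tfrac{d\log(q-1)}{\log d}$. We also show that $\chi(T_q,d)$ is exactly $q-1+\tfrac d2$ for every even $d\le 2(q-2)(q^2-q-1)$, and that this range is asymptotically best possible. Finally, we determine the fractional chromatic number asymptotically in the whole range of $q$ and $d$.
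\end{abstract}

\maketitle

\section{Introduction}

For a metric space $X$ and a real $d>0$, we write $\chi(X,d)$ for the least number of classes in a partition of $X$ such that no class contains two points at distance $d$. When $X$ is the Euclidean plane, finding this number is the Hadwiger--Nelson problem. For the hyperbolic plane, Kloeckner~\cite{Klo15} gave an upper bound linear in $d$, and Voronov~\cite{Vor26} has just shown that the answer lies between $\Omega(d/\log^2 d)$ and $(1+o(1))d/\log d$. His lower bound starts from the corresponding problem in trees, which is our subject. When $X$ is a graph with its shortest path metric, $\chi(X,d)$ is the chromatic number of the \emph{exact $d$-th power} of $X$, whose edges are the pairs of vertices at distance $d$.

Let $T_q$ be the infinite $q$-regular tree, with $q\ge 3$. Two colors suffice if $d$ is odd, so let $d\ge2$ be even. Parlier and Petit~\cite{PP17} proved that $q+1\le\chi(T_q,d)\le (q-1)(d+1)$ for $d\ge 4$ (see also~\cite{HKQ19} for general upper bounds), and they reported a computer proof that $\chi(T_3,8)\ge 5$. Bousquet, Esperet, Harutyunyan and de Joannis de Verclos~\cite{BEHJ19} found the order of growth for fixed $q$:
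$$\big(\tfrac14-o(1)\big)\frac{d\log(q-1)}{\log d}\le \chi(T_q,d)\le (2+o(1))\frac{d\log(q-1)}{\log d}.$$
They also remarked that $\chi(T_q,d)\le q+\tfrac d2$. To our knowledge, these bounds have not been improved since. Our main result is that
$$\chi(T_q,d)=(1+o(1))\frac{d\log(q-1)}{\log d}$$
when $q$ is fixed, and more generally when $q=d^{o(1)}$. Corollary~\ref{cor:main} gives explicit error terms.

\medskip

The behavior changes when $q$ is a power of $d$. If $q=d^{\alpha+o(1)}$ with $\tfrac1{2k+1}<\alpha<\tfrac1{2k-1}$ for an integer $k\ge 1$, then $\chi(T_q,d)=(1+o(1))\tfrac d{2k}$ (Corollary~\ref{cor:steps}). For large degrees we obtain the exact value:
$$\chi(T_q,d)=q-1+\tfrac d2\qquad\text{for every even } d\le 2(q-2)(q^2-q-1)$$
(Theorem~\ref{thm:exact}). For instance, $\chi(T_3,6)=5$, $\chi(T_3,8)=6$ and $\chi(T_3,10)=7$. This formula fails as soon as $d\ge 2q^3+cq^{5/2}$, for an absolute constant $c$ (Theorem~\ref{thm:merge}).

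Our lower bounds also hold for the fractional chromatic number $\chi_f(T_q,d)$, and for this parameter they are asymptotically sharp in every range. We will show that, as $q+d\to\infty$,
$$\chi_f(T_q,d)=(1+o(1))\min_{k\ge 1}\frac{(q-1)^{2k-1}+d/2}{k}$$
(Corollary~\ref{cor:frac}). For $\chi(T_q,d)$ itself, the only ranges in which we do not find the asymptotic value are those where $q\to\infty$ and $d$ is of order $q^{2k-1}$ for a fixed $k\ge 2$. There our bounds are within a factor $\tfrac43+o(1)$ of each other.

\medskip

Van den Heuvel and Naserasr asked whether $\chi(H,d)$ is bounded over all planar graphs $H$ and all odd $d$~\cite[Problem 11.1]{NO12}. The negative answer of~\cite{BEHJ19} consists of outerplanar graphs that need $(\tfrac14-o(1))d/\log_2 d$ colors. The same construction, combined with our bound, gives outerplanar graphs that need $(1-o(1))d/\log_2 d$ colors and planar graphs that need $(1-o(1))d/\log_3 d$ colors.

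\medskip

We take from~\cite{BEHJ19} the idea of following a color class along a random descent in the tree, and the observation that any two depths at which the class is present force one step of the descent. The energy argument of~\cite{BEHJ19} uses the fact that one of $k$ such depths forces $k$ steps. We show instead that the first and the last depth together force $2k-1$ steps, as in the usual proof that $|S+S|\ge 2|S|-1$ for a finite nonempty set $S$ of integers. The last depth is not known in advance, but a union bound over it only costs a geometric series. This gains a factor of $2$, and working in a deeper tree gains another. The remaining factor of $2$ needs no new idea: it comes from a better choice of the parameter in the coloring of~\cite{BEHJ19}.

\section{Exact distance coloring}\label{sec:main}

In all that follows, $q\ge 3$, the integer $d\ge 2$ is even, and
$$b=q-1,\qquad m=d/2.$$
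Intervals are intervals of integers. The fractional chromatic number $\chi_f$ of a finite graph is the least $C$ such that some random independent set contains each vertex with probability at least $1/C$. We let $\chi_f(T_q,d)$ be the supremum of $\chi_f$ over the finite subgraphs of the exact $d$-th power of $T_q$, so that $\chi_f(T_q,d)\le\chi(T_q,d)$.

We identify the infinite rooted $b$-ary tree with the set of finite words over $\Sigma=\{1,\ldots,b\}$. The letters of a word $x$ are $x_0,x_1,\ldots$, its length is $|x|$, and its prefix of length $t$ is $x_{<t}$. The longest common prefix of $x$ and $y$ is $x\wedge y$. A word of length $m+2i$, with $i\ge 0$, is said to have \emph{level} $i$. Two words $x,y$ of levels $i,j$ are at distance $d$ in the tree if and only if
\begin{equation}\label{eq:adj}
|x\wedge y|=i+j,
\end{equation}
and this implies $|i-j|\le m$. Let $G$ be the graph on the words of all levels with adjacency given by~\eqref{eq:adj}, and let $G_n$ be its subgraph induced by the levels $0,\ldots,n-1$.

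The graph $G$ is a subgraph of the exact $d$-th power of $T_q$. Conversely, each finite connected subgraph $H$ of this power embeds in $G$. Indeed, take a finite subtree of $T_q$ containing $V(H)$, root it at a leaf, and embed it below a word of length $m$ or $m+1$. As $d$ is even, one of these two choices gives a level to every vertex of $H$. By the de Bruijn--Erd\H os theorem~\cite{BE51}, it follows that
$$\chi(T_q,d)=\chi(G)\qquad\text{and}\qquad\chi_f(T_q,d)=\sup_n\chi_f(G_n).$$

\medskip

We begin with the upper bound. The coloring is that of~\cite[Theorem 2.1]{BEHJ19}, applied to depths of a single parity.

\begin{theorem}\label{thm:up}
For every integer $k\ge 1$, we have $\chi(T_q,d)\le b^{2k-1}+b^{k-1}+\lceil m/k\rceil-1$. In particular, $\chi(T_q,d)\le b+m$.
\end{theorem}

\begin{proof}
If $2k-1>m$ then $b^{2k-1}\ge b+m$, and the bound follows from the case $k=1$. So assume that $2k-1\le m$. For $a\ge 0$, let \emph{block} $a$ consist of the levels $ak,\ldots,ak+k-1$, and call a word of length $2(a+1)k-1$ an \emph{$a$-key}. Every vertex in block $a$ has an $a$-key as a prefix, and we call this prefix its key.

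Color the keys greedily, in order of increasing length. An $a$-key $u$ avoids the colors already given to
\begin{enumerate}[(i)]
\item the $b^{2k-1}-1$ other $a$-keys that agree with $u$ on the first $2ak$ letters;
\item the $b^{k-1}$ $(a-1)$-keys that agree with $u$ on the first $(2a-1)k$ letters, if $a\ge1$;
\item the $a'$-keys that are prefixes of $u$, for $a-\lceil m/k\rceil\le a'\le a-2$.
\end{enumerate}
This is possible with the stated number of colors. Give each vertex of $G$ the color of its key.

Let $x,y$ be adjacent, with levels $i,j$ in blocks $a'\le a$. Then $|x\wedge y|=i+j\ge (a+a')k$. If $a'=a$, we also have $i+j\le 2(a+1)k-2$, so the two keys are distinct and (i) applies. If $a'=a-1$, then (ii) applies. If $a'\le a-2$, then $i+j\ge 2(a'+1)k$, so the key of $x$ is a prefix of the key of $y$. Since $j-i\le m$, we have $a-a'\le\lceil m/k\rceil$, and (iii) applies. In each case $x$ and $y$ have different colors.
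\end{proof}

We turn to lower bounds. Give each word $x$ the weight $w(x)=b^{-|x|}$. Every level has weight $1$, so $\chi_f(G_n)\ge n/\max_I w(I)$, where $I$ ranges over the independent sets of $G_n$.

Fix such a set $I$, and let $\omega=\omega_0\omega_1\cdots$ be an infinite word with independent uniform letters. We think of $\omega_t$ as being revealed at time $t$, and we write $\Pb_t$ and $\Ex_t$ for probability and expectation conditional on $\omega_{<t}$. Let $A_t$ be the set of all $i$ such that $I$ contains a word of level $i$ that extends $\omega_{<t}$ or is a prefix of it. Then $A_t$ is determined by $\omega_{<t}$, and $A_0\supseteq A_1\supseteq\cdots$. The set $S=\bigcap_t A_t$ consists of the levels of the prefixes of $\omega$ that lie in $I$, and therefore
$$\Ex|S|=w(I).$$
The next lemma is essentially~\cite[Claim 2.6]{BEHJ19}.

\begin{lemma}\label{lem:forced}
Let $|i-j|\le m$ (possibly $i=j$), let $t=i+j$, and assume that $i,j\in A_t$. Then there is a letter $\alpha$, determined by $\omega_{<t}$, such that if $\omega_t\ne\alpha$ then neither $i$ nor $j$ is in $A_{t+1}$.
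\end{lemma}

\begin{proof}
Words of level $i$ or $j$ have length at least $t$. Hence the sets $I_i$ and $I_j$ of words of $I$ of level $i$ and $j$ that extend $\omega_{<t}$ are both nonempty. For $x\in I_i$ and $y\in I_j$ we have $|x\wedge y|\ge t$, and equality is excluded by~\eqref{eq:adj}. So $x_t$ and $y_t$ exist and are equal. Thus all the words of $I_i\cup I_j$ have the same letter $\alpha$ in position $t$.
\end{proof}

We say that $\alpha$ is the letter \emph{forced} by the pair $i,j$. An integer $j\in(h,h+m]$ is a \emph{partner} of a level $h$ if $h,j\in A_{h+j}$; this is determined by $\omega_{<h+j}$. Let $N_h$ be the number of partners of $h$. Let $K_h=|S\cap[h,h+m]|$ if $h\in S$, and $K_h=0$ otherwise. The following estimate is the main step.

\begin{lemma}\label{lem:tail}
For all integers $h\ge 0$ and $k,\ell\ge 1$,
$$\Pb_{2h}(h\in S\text{ and }N_h\ge \ell)\le b^{-\ell-1}\qquad\text{and}\qquad \Pb_{2h}(K_h\ge k)\le p_k:=\frac{b^{2-2k}}{b-1}.$$
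\end{lemma}

\begin{proof}
Consider a player who, at each time $t\ge 2h$, sees $\omega_{<t}$ and may then guess $\omega_t$. Each guess is right with conditional probability $1/b$. So for any strategy, the probability that the player makes at least $s$ guesses and the first $s$ are right is at most $b^{-s}$.

For $\ell\ge 1$, \emph{strategy $\ell$} is as follows. At time $2h$, if $h\in A_{2h}$, guess the letter forced by $h,h$. For each of the first $\ell$ partners $j'$ of $h$, guess at time $h+j'$ the letter forced by $h,j'$. Finally, if $h$ has an $\ell$-th partner $j$, then for each $i\in(h,j]$ such that $i,j\in A_{i+j}$, guess at time $i+j$ the letter forced by $i,j$. All these times are distinct, and $j$ is known before the last phase begins.

By Lemma~\ref{lem:forced}, a guess made for a pair that contains an element of $S$ is right. Hence if $h\in S$ and $N_h\ge \ell$, the first $\ell+1$ guesses of strategy $\ell$ are right. This proves the first inequality. In the same way $\Pb_{2h}(h\in S)\le 1/b\le p_1$.

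Now let $k\ge 2$ and suppose that $K_h\ge k$. Let $j$ be the $k$-th smallest element of $S\cap[h,h+m]$. Every element of $S\cap(h,h+m]$ is a partner of $h$, so $j$ is the $\ell$-th partner of $h$ for some $\ell\ge k-1$. In its last phase, strategy $\ell$ makes a guess for each of the $k-1$ elements $i$ of $S\cap(h,j]$. It therefore makes at least $\ell+k$ guesses in all, and they are all right since $h,j\in S$. Consequently
$$\Pb_{2h}(K_h\ge k)\le\sum_{\ell\ge k-1}b^{-\ell-k}=p_k.\qedhere$$
\end{proof}

This already gives the right constant.

\begin{theorem}\label{thm:low1}
For $1\le n\le m+1$, we have $\chi_f(G_n)\ge\frac{2n}{\log_b n+4}$. In particular, $\chi(T_q,d)\ge\frac{d}{\log_b(d/2)+4}$.
\end{theorem}

\begin{proof}
Let $k=\lceil\frac12\log_b n\rceil$. Since $S\subseteq[0,m]$, every element $h$ of $S$ other than the $k$ largest has $K_h\ge k+1$. By Lemma~\ref{lem:tail},
$$w(I)=\Ex|S|\le k+np_{k+1}\le k+1\le\tfrac12\log_b n+2.$$
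The second assertion is the case $n=m$.
\end{proof}

To get a bound that is accurate for all $q$ and $d$, we use many levels, and exploit the fact that an element of $S$ excludes most of the next $m$ levels. Let $D$ be the set of levels $h$ that have a partner $j$ with
\begin{equation}\label{eq:D}
A_{h+j}\cap(h,j)=\emptyset\qquad\text{and}\qquad h,j\notin A_{h+j+1}.
\end{equation}
This set is disjoint from $S$. It will only matter in Section~\ref{sec:exact}.

\begin{lemma}\label{lem:count}
Let $C>0$, and let $a_1\ge a_2\ge\cdots\ge 0$ be reals with sum at most $1$. Define
$$R_h=\begin{cases}C-a_{K_h}(m-N_h)&\text{if }h\in S,\\ -1&\text{if }h\in D,\\ 0&\text{otherwise.}\end{cases}$$
If $\Ex_{2h}R_h\le 1$ for all $n$, all independent sets $I$ of $G_n$ and all $h$, then $\chi_f(T_q,d)\ge C$.
\end{lemma}

\begin{proof}
Let $Y=\{h: h\in A_{2h}\}$, and note that $S\cup D\subseteq Y$. We first show that
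\begin{equation}\label{eq:count}
|Y|+|D|+\sum_{h\in S}a_{K_h}(m-N_h)\le n+m.
\end{equation}
For $h\in D$, let $j(h)$ be a partner satisfying~\eqref{eq:D}. The last time $t$ with $j(h)\in A_t$ is $h+j(h)$, which is less than $2j(h)$. So the integers $j(h)$ are distinct, and they form a set $J$ of size $|D|$ disjoint from $Y$.

Let $g\in S$. We check that every $j\in(Y\cup J)\cap(g,g+m]$ is a partner of $g$. If $j\in Y$, then $j\in A_{2j}\subseteq A_{g+j}$. If $j=j(h)$, then $g\notin[h,j)$ by~\eqref{eq:D}, so $g<h$ and $j\in A_{h+j}\subseteq A_{g+j}$.

Now let each $g\in S$ send a charge $a_{K_g}$ to each of the $m-N_g$ integers of $(g,g+m]$ that are not its partners. Only integers of $[0,n+m)\setminus(Y\cup J)$ receive a charge. If an integer is charged by $g_1>g_2>\cdots$, then $g_1,\ldots,g_s\in[g_s,g_s+m]$, and hence $K_{g_s}\ge s$ for each $s$. So this integer receives at most $\sum_s a_s\le 1$ in total, which proves~\eqref{eq:count}.

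By~\eqref{eq:count}, $\sum_hR_h\ge C|S|+|Y|-(n+m)$. On the other hand, $R_h=0$ unless $h\in Y$, and this event is determined by $\omega_{<2h}$. The hypothesis thus gives $\Ex\sum_hR_h\le\Ex|Y|$. Therefore $Cw(I)\le n+m$ for all $I$, so that $\chi_f(G_n)\ge Cn/(n+m)$. It remains to let $n\to\infty$.
\end{proof}

\begin{theorem}\label{thm:low2}
For every $q\ge 3$ and every even $d\ge 2$,
$$\chi(T_q,d)\ge\chi_f(T_q,d)\ge\min_{k\ge 1}\frac{(1-1/b)^2\,b^{2k-1}+m}{k+b^{-2}}.$$
\end{theorem}

\begin{proof}
Let $C$ be this minimum and let $k=\lceil m/C\rceil$. We apply Lemma~\ref{lem:count} with $a_i=C/m$ for $i<k$, $a_k=1-(k-1)C/m$, and $a_i=0$ for $i>k$. This sequence is nonincreasing and has sum $1$. The quantity $C-a_im$ equals $0$ if $i<k$, equals $kC-m\ge 0$ if $i=k$, and equals $C$ if $i>k$. Hence
$$R_h\le N_h\one_{h\in S}+(kC-m)\one_{K_h\ge k}+C\,\one_{K_h\ge k+1}.$$
By Lemma~\ref{lem:tail}, the conditional expectation of the first term is at most $\sum_{\ell\ge 1}b^{-\ell-1}\le 1/b$. As $p_{k+1}=b^{-2}p_k$, the same lemma and the definition of $C$ give
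$$\Ex_{2h}R_h\le\tfrac1b+p_k\big((k+b^{-2})C-m\big)\le\tfrac1b+p_k\big(1-\tfrac1b\big)^2b^{2k-1}=1.\qedhere$$
\end{proof}

We now optimize over $k$.

\begin{corollary}\label{cor:main}
Let $d\ge b$ and $\lambda=\log_b d$. Then
$$\lambda-2\log_b\lambda-9\le\frac{d}{\chi(T_q,d)}\le\frac{d}{\chi_f(T_q,d)}\le\lambda-\log_b\lambda+4.$$
In particular, $\chi(T_q,d)=(1+o(1))\frac{d\log(q-1)}{\log d}$ whenever $q=d^{o(1)}$.
\end{corollary}

\begin{proof}
Let $\nu=\lambda-2\log_b\lambda$. For the first inequality we may assume that $\nu\ge 1$. Choose $k$ with $\nu-1<2k\le\nu+1$, and note that $1\le k\le\lambda$. Since $b^{2k-1}\le d/\lambda^2$, Theorem~\ref{thm:up} gives $\chi(T_q,d)\le 2d/\lambda^2+d/(2k)$. Thus
$$\frac d{\chi(T_q,d)}\ge\frac{2k}{1+4k/\lambda^2}\ge 2k-\frac{8k^2}{\lambda^2}\ge\nu-9.$$

For the last inequality, let $\mu=\lambda-\log_b\lambda$, so that $d=\lambda b^\mu$ and $\mu\ge\lambda/2-1$. Given $k\ge 1$, put $s=2k-1-\mu$. As $(1-1/b)^2\ge\frac14$, the ratio of $d$ to the $k$-th term in Theorem~\ref{thm:low2} is at most
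$$\frac{\mu+s+2}{1+b^s/(2\lambda)}.$$
If $s\le 2$, this is at most $\mu+4$. If $s>2$, then $b^s\ge 4(s-2)$, and the ratio is at most
$$\frac{(\mu+4)+(s-2)}{1+2(s-2)/\lambda}\le\max\{\mu+4,\lambda/2\}=\mu+4.\qedhere$$
\end{proof}

\begin{corollary}\label{cor:steps}
Fix an integer $k\ge 1$. If $q\to\infty$, $m/b^{2k-1}\to\infty$ and $m\le(k+o(1))b^{2k+1}$, then $\chi(T_q,d)=(1+o(1))\frac d{2k}$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:up}. For $j>k$ we have $b^{2j-1}\ge(j-k)b^{2k+1}\ge(1-o(1))(j-k)m/k$, uniformly in $j$. So the $j$-th term in Theorem~\ref{thm:low2} is at least $(1-o(1))m/k$. This is also true for $j\le k$.
\end{proof}

The lower bound of~\cite{BEHJ19} was proved for the complete $b$-ary tree $T_q^d$ of depth $d$. For this tree and fixed $q$, the answer is half as large:
$$\chi(T_q^d,d)=\big(\tfrac12+o(1)\big)\frac{d\log(q-1)}{\log d}.$$
Indeed, the exact $d$-th power of $T_q^d$ contains $G_n$ with $n=\lfloor m/2\rfloor+1$, so the lower bound follows from Theorem~\ref{thm:low1}. For the upper bound, use one color for all words shorter than $m$. The other words form two parity classes with no edges between them, and each class embeds in $G_{n+1}$ (after prepending a letter if necessary). In $G_{n+1}$, rule (iii) in the proof of Theorem~\ref{thm:up} forbids at most $n/k$ colors, and we choose $k$ as in Corollary~\ref{cor:main}.

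\medskip

We end this section with odd distances. Following~\cite{BEHJ19}, let $U_q^t$ be the complete $b$-ary tree of depth $t$ with an edge added between any two siblings. Every block of this graph is a copy of $K_q$. So it is chordal, it is outerplanar if $q=3$, and it is planar if $q=4$.

\begin{corollary}\label{cor:planar}
For every even $d\ge 2$, we have $\chi(U_q^{3d/2},d-1)\ge\frac{d}{\log_b(d/2)+4}$.
\end{corollary}

\begin{proof}
The vertices of $G_m$ have length less than $3m$. If two of them are adjacent, their levels differ by less than $m$, so by~\eqref{eq:adj} neither is a prefix of the other. Their distance in $U_q^{3m}$ is then one less than their distance $d$ in the tree. The result follows from Theorem~\ref{thm:low1}.
\end{proof}

For comparison, Quiroz~\cite{Qui17} proved the upper bound $\binom q2d$ for all chordal graphs of clique number $q$ at the odd distance $d-1$.

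\section{Exact values}\label{sec:exact}

We now show that the bound $b+m$ of Theorem~\ref{thm:up} is attained when $m\le b^3-2b+1$.

\begin{theorem}\label{thm:exact}
For every $q\ge 3$ and every even $d$ with $2\le d\le 2(q-2)(q^2-q-1)$,
$$\chi(T_q,d)=\chi_f(T_q,d)=q-1+\tfrac d2.$$
\end{theorem}

\begin{proof}
Let $C=b+m$. The assumption on $d$ says that $C\le b^3-b+1$. We apply Lemma~\ref{lem:count} with $a_1=1$ and $a_i=0$ for $i\ge 2$. Fix $I$ and $h$, and write $R=R_h$. Then $R=b+N_h$ if $K_h=1$, and $R=C$ if $K_h\ge 2$. In particular $R\le C$ always, and $R\le 0$ if $h\notin S$.

Call a time $t>2h$ \emph{clean} if $A_t$ contains no $i\in(h,h+m]$ with $h+i<t$. Let $\ell_t$ be the number of partners $i$ of $h$ with $h+i<t$. Both notions are determined by $\omega_{<t}$.

\begin{claim}\label{cl:clean}
If $t$ is clean, then $\Ex_tR\le b+\ell_t$.
\end{claim}

If $t>2h+m$ is clean, then $K_h\le 1$ and $N_h=\ell_t$, so the claim holds. For $t\le 2h+m$ we use downward induction on $t$. Put $j=t-h$ and $\ell=\ell_t$. We may assume that $h\in A_t$, as otherwise $R\le 0$. If $j\notin A_t$, then $t+1$ is clean and $\ell_{t+1}=\ell$, and we are done by induction.

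So assume that $j\in A_t$. Then $j$ is a partner of $h$, and $\ell+1\le m$. With probability $1-1/b$, the letter $\omega_t$ is not the one forced by $h,j$. In that case $h\in D$, because $t$ is clean, and $R=-1$. Suppose now that $\omega_t$ is the forced letter. Let $u$ be the first time in $(t,2j]$ such that $u-h$ is a partner of $h$, and let $u=2j$ if there is no such time. Whether $u=t'$ is determined by $\omega_{<t'}$. We will show that
\begin{equation}\label{eq:u}
\Ex_uR\le\tfrac1b\,C+\big(1-\tfrac1b\big)(b+\ell+1).
\end{equation}

If $u-h$ is a partner of $h$, then $\Pb_u(h\in S)\le 1/b$ by Lemma~\ref{lem:forced}, and so $\Ex_uR\le C/b$. Otherwise $u=2j$, and $h$ has no partner in $(j,2j-h]$. By Lemma~\ref{lem:forced} for the pair $j,j$ (or trivially, if $j\notin A_{2j}$), we have $j\notin A_{2j+1}$ with conditional probability at least $1-1/b$. When this happens, there are two cases. If $h\notin A_{2j+1}$, then $R\le 0$. If $h\in A_{2j+1}$, then each $i\in(j,h+m]$ with $h+i\le 2j$ lies outside $A_{h+i}$, since it is not a partner. Then $2j+1$ is clean and $\ell_{2j+1}=\ell+1$. In both cases $\Ex_{2j+1}R\le b+\ell+1$, using the induction hypothesis in the second. Since $R\le C$ and $b+\ell+1\le C$, this proves~\eqref{eq:u}.

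Combining the two possibilities for $\omega_t$, we obtain
$$\Ex_tR\le-\frac{b-1}{b}+\frac{C+(b-1)(b+\ell+1)}{b^2}=\frac{C+(b-1)(\ell+1)}{b^2}\le\frac{b^3+(b-1)\ell}{b^2}\le b+\ell.$$
This completes the proof of Claim~\ref{cl:clean}.

\medskip

The time $2h+1$ is always clean, with $\ell_{2h+1}=0$. Moreover, $\Pb_{2h}(h\in A_{2h+1})\le 1/b$ by Lemma~\ref{lem:forced}, and $R\le 0$ when $h\notin A_{2h+1}$. Hence $\Ex_{2h}R\le 1$, and Lemma~\ref{lem:count} gives $\chi_f(T_q,d)\ge b+m$. The matching upper bound is Theorem~\ref{thm:up}.
\end{proof}

Theorem~\ref{thm:up} with $k=2$ shows that this formula fails when $m$ is slightly larger than $2b^3$. A different coloring shows that it already fails when $m$ is slightly larger than $b^3$.

\begin{theorem}\label{thm:merge}
For every integer $r$ with $1\le r\le b$ and $2r<m$,
$$\chi(T_q,d)\le(b^2+2rb)\lceil b/r\rceil+\frac{r}{r+1}\,m.$$
In particular, there is an absolute constant $c$ such that $\chi(T_q,d)\le d/2$ for all even $d\ge 2q^3+cq^{5/2}$.
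\end{theorem}

\begin{proof}
Split the levels into groups of $r+1$ consecutive levels. Call the last level of a group \emph{closing} and the others \emph{ordinary}. For an ordinary level $h$, let $\bar h\le h+r$ be the closing level of its group. In each group, assign to the $r$ ordinary levels $h$ nonempty sets $\Sigma_h$, of size at most $\lceil b/r\rceil$, that partition $\Sigma$.

For each ordinary $h$ and each word $u$ of length $2h$, we will choose an injective map $\varphi_u$ from $\Sigma\times\Sigma\times\Sigma_h$ to the set of colors. For a word $x$ of length greater than $2\bar h$, we then put
$$f_h(x)=\varphi_{x_{<2h}}(x_{2h},\,x_{h+\bar h},\,\gamma),$$
where $\gamma=x_{2\bar h}$ if this letter is in $\Sigma_h$, and $\gamma=\min\Sigma_h$ otherwise. The maps are chosen in order of increasing $h$, so that the image of $\varphi_u$ avoids
\begin{enumerate}[(i)]
\item all the colors $\varphi_{u_{<2g}}(u_{2g},\cdot,\cdot)$, for ordinary $g\in[h-2r,h)$;
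\item the colors $f_g(u)$, for ordinary $g\in[h-m-r,h-2r)$.
\end{enumerate}
Rule (i) forbids at most $2rb\lceil b/r\rceil$ colors. Rule (ii) forbids at most $m-r-\lfloor\frac{m-r}{r+1}\rfloor\le\frac r{r+1}m$ colors. As $\varphi_u$ takes at most $b^2\lceil b/r\rceil$ values, the stated number of colors suffices.

The \emph{source} of a vertex $x$ of level $i$ is $i$ if $i$ is ordinary. If $i$ is closing, the source of $x$ is the ordinary level $h$ of the same group with $x_{2i}\in\Sigma_h$. A vertex $x$ with source $h$ receives the color $f_h(x)$, which is defined because $m>2r$.

Let $x,y$ be adjacent, with levels $i,j$ and sources $g\le h$, and let $t=|x\wedge y|=i+j\ge g+h$. Suppose first that $g=h$. Then $x$ and $y$ use the same map $\varphi_u$, and they differ in position $t\in\{2h,h+\bar h,2\bar h\}$. If $t=2\bar h$, both vertices have closing level, so $x_t,y_t\in\Sigma_h$. In all three cases the arguments of $\varphi_u$ differ, and so do the colors. Suppose next that $h-2r\le g<h$. Then $t>2g$, so the color of $x$ is forbidden for $u=y_{<2h}$ by (i). Finally, suppose that $g<h-2r$. Then $t>2\bar g$, so $f_g(x)=f_g(y_{<2h})$. Since $g\ge i-r\ge j-m-r\ge h-m-r$, this color is forbidden for $u=y_{<2h}$ by (ii). Hence the coloring is proper.

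For $r=\lceil\sqrt b\,\rceil$, the bound is $m-\frac m{r+1}+\frac{b^3}r+O(b^2)$. This is at most $m$ once $m\ge b^3+O(b^{5/2})$.
\end{proof}

\section{Fractional coloring}

In this last section we show that Theorem~\ref{thm:low2} is asymptotically sharp for $\chi_f$.

\begin{theorem}\label{thm:frac}
For every integer $k\ge 1$, we have $\chi_f(T_q,d)\le\frac1k\big(\frac{b^{2k}}{b-1}+m\big)$.
\end{theorem}

\begin{proof}
If $2k-1>m$, then $b^{2k-1}/k\ge bk\ge b+m$, and Theorem~\ref{thm:up} applies. So assume that $2k-1\le m$.

We define recursively a set of words of even length, called \emph{starts}, and a set $I$ of vertices of $G$. The empty word is a start. Let $u$ be a start of length $2h$, and let $v=u1^{2k-1}$ be the word $u$ followed by $2k-1$ letters $1$. The start $u$ \emph{produces} all vertices of levels $h,\ldots,h+k-1$ that extend $v$, and these are put in $I$. The following words, the \emph{successors} of $u$, are also starts:
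\begin{enumerate}[(a)]
\item the words of length $2(h+s+1)$ extending $u1^s\alpha$, where $0\le s\le 2k-2$ and $\alpha\ne 1$;
\item the words of length $2(h+k+m)$ extending $v$.
\end{enumerate}
Each infinite word extending $u$ extends exactly one successor of $u$. The successor relation thus makes the starts into a rooted tree.

We check that $I$ is independent. Let $x,y\in I$ have levels $i,j$. In the tree of starts, let $u$ be the last common ancestor of the starts producing $x$ and $y$, and let $|u|=2h$. If $u$ produces both vertices, then $|x\wedge y|\ge 2h+2k-1>i+j$. If it produces neither, they come from distinct successors of $u$, say of lengths $2h'\le 2h''$, and $|x\wedge y|<2h'\le i+j$. Finally, suppose that $u$ produces $x$ and that $y$ comes from a successor of $u$. If this successor has type (a), then $|x\wedge y|=2h+s<i+j$. If it has type (b), then $j>i+m$. In no case are $x$ and $y$ adjacent.

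Along a uniformly random infinite word $\omega$, the half-lengths of the successive starts have independent and identically distributed increments. These are bounded, take the value $1$ with positive probability, and have mean
$$\tau=\sum_{s=0}^{2k-2}(s+1)b^{-s}\big(1-\tfrac1b\big)+(k+m)b^{1-2k}=\sum_{s=0}^{2k-2}b^{-s}+(m-k+1)b^{1-2k}\le\frac b{b-1}+mb^{1-2k}.$$
By the renewal theorem~\cite[Chapter XIII]{Fel68}, the probability $\pi_h$ that $\omega_{<2h}$ is a start tends to $1/\tau$. The proportion of the words of level $i$ that lie in $I$ is $b^{1-2k}(\pi_{i-k+1}+\cdots+\pi_i)$ for $i\ge k-1$, and so it tends to $\rho=kb^{1-2k}/\tau$.

Fix $n$, and embed $G_n$ in the levels $L,\ldots,L+n-1$ of $G$ by prepending a fixed word of length $2L$. Apply to $I$ a random automorphism of the rooted tree, obtained by permuting the children of each vertex uniformly and independently. This gives a random independent set that contains each vertex of the copy of $G_n$ with probability tending to $\rho$ as $L\to\infty$. Hence $\chi_f(G_n)\le 1/\rho$, which is at most the stated bound.
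\end{proof}

\begin{corollary}\label{cor:frac}
As $q+d\to\infty$,
$$\chi_f(T_q,d)=(1+o(1))\min_{k\ge 1}\frac{b^{2k-1}+m}{k}.$$
Moreover, if $d\ge b$ and $\lambda=\log_bd$, then $d/\chi_f(T_q,d)$ differs from $\lambda-\log_b\lambda$ by at most $9$.
\end{corollary}

\begin{proof}
Let $\mu=\lambda-\log_b\lambda$. For the second assertion, Corollary~\ref{cor:main} gives $d/\chi_f(T_q,d)\le\mu+4$. For the other direction we may assume that $\mu\ge 1$, and we choose $k\le\lambda$ with $\mu-1<2k\le\mu+1$. Then $b^{2k}/(b-1)\le 2d/\lambda$, and Theorem~\ref{thm:frac} gives $d/\chi_f(T_q,d)\ge 2k/(1+4/\lambda)\ge\mu-9$.

For the first assertion, both $\chi_f(T_q,d)$ and the displayed minimum lie between the bound of Theorem~\ref{thm:low2} and the best bound of Theorem~\ref{thm:frac}. The ratio of these two bounds is $1+O(1/b)$, uniformly in $d$, so it tends to $1$ if $b\to\infty$. If $b$ is bounded and $d\to\infty$, the computation above and the one in Corollary~\ref{cor:main} show that both bounds are $(1+o(1))d/\lambda$.
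\end{proof}

Two questions about $\chi(T_q,d)$ remain open. The first is the coefficient of $\log_b\lambda$ in Corollary~\ref{cor:main}, which we have only placed between $1$ and $2$. By Corollary~\ref{cor:frac}, it cannot be raised above $1$ by an argument that also applies to $\chi_f$.

For the second, consider any sequence of pairs $(q,d)$ with $q+d\to\infty$. After passing to a subsequence, one of Corollary~\ref{cor:main}, Corollary~\ref{cor:steps} and Theorem~\ref{thm:exact} gives the asymptotic value of $\chi(T_q,d)$, unless $q\to\infty$ and $m/b^{2k-1}$ tends to a finite limit $\theta>k-1$ for some fixed $k\ge 2$. In that case Theorems~\ref{thm:up} and~\ref{thm:low2} give
$$\frac{1+\theta}k-o(1)\le\frac{\chi(T_q,d)}{b^{2k-1}}\le\min\Big\{\frac\theta{k-1},\,1+\frac\theta k\Big\}+o(1).$$
The ratio of the two main terms is at most $k^2/(k^2-k+1)\le\frac43$. The upper bound is not always the truth: for $k=\theta=2$, Theorem~\ref{thm:merge} with $r=2$ lowers it from $2$ to $\frac{11}6$. We do not know the correct constant in these ranges.

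\end{document}
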